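\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\title{Recovery of standard Young tableaux by their minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-minor of a standard Young tableau is obtained by deleting $k$ entries, one
after another, with jeu de taquin. In 2009 Monks asked how large $n$ must be for
every tableau with $n$ entries to be determined by the set of its $k$-minors. The
answer was known only for $k=1$ and $k=2$. We prove that
$n\geqslant\max(3k+2,\,5k-4)$ is sufficient for every $k$, and that $n=2k+1$ is
not. Thus the threshold is linear in $k$, although the corresponding threshold for
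partitions is quadratic.
\end{abstract}

\section{Introduction}

Many reconstruction problems ask whether an object is determined by the set of the
smaller objects it contains, when multiplicities are not recorded. For several
kinds of objects it is known how many elements may be deleted. By a theorem of
Sch\"utzenberger and Simon, about half of the letters of a word may be deleted
\cite[Theorem~6.2.16]{Lo83}. Vatter showed that a composition of $n$ is determined
by its $k$-deletions when $n\geqslant 3k+1$ \cite{Va08a}. Luchinin, Puzynina and Rao
proved that for binary cyclic words the subwords of length $\frac34n+4$ are enough,
and that this is optimal up to an additive constant \cite{LPR24}.

Partitions behave differently. Pretzel and Siemons gave a quadratic bound
\cite{PS05}, and the sharp result, due to Monks \cite{Mo09} and Vatter \cite{Va08b},
is that a partition of $n$ is determined by the partitions of $n-k$ inside it when
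$n\geqslant k^2+2k$. In \cite{Mo09} Monks posed the analogous question for standard
Young tableaux, where the gap left by a deleted entry is filled by jeu de taquin
and the results of $k$ deletions are called $k$-minors:

\medskip

\textbf{Problem:} Given $k$, for which $n$ is every standard Young tableau with $n$
entries determined by the set of its $k$-minors?

\medskip

Let $N(k)$ be the least integer such that this holds for all $n\geqslant N(k)$. Cain
and Lehtonen proved that $N(1)=5$ \cite{CL22}. Erickson et al.\ proved that $N(2)=8$
\cite{E23}. This is the value of $k^2+2k$ at $k=2$, and as we recall it is
conjectured there that $N(k)\leqslant k^2+2k$ for all $k\geqslant2$. For general $k$
they obtained a cubic bound, but only in the easier setting where the multiplicities
of the minors are given. To our knowledge, it was not known whether $N(k)$ is finite
for any $k\geqslant 3$.

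Our main result is a linear bound for all $k$.

\begin{theorem}\label{th:main}
Let $k\geqslant1$ and $n\geqslant\max(3k+2,\,5k-4)$. Then any two distinct standard
Young tableaux with $n$ entries have different sets of $k$-minors.
\end{theorem}

We also observe that $N(k)\geqslant 2k+2$ (Proposition~\ref{pr:lower}), so
$N(k)=\Theta(k)$. For $k=1,2$ the theorem gives the sharp values of
\cite{CL22,E23}. For every $k\geqslant3$ it gives $N(k)<k^2+2k$; see
Table~\ref{tab}. Since a multiset determines its underlying set, the theorem also
replaces the cubic bound of \cite{E23} by a linear one. We do not determine the
exact value of $N(k)$ for $k\geqslant3$.

\begin{table}[h]
\centering
\caption{Bounds for small values of $k$}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline $k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline previously known value of $N(k)$ & 5 & 8 & -- & -- & -- & -- & -- & --\\
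\hline upper bound of Theorem~\ref{th:main} & 5 & 8 & 11 & 16 & 21 & 26 & 31 & 36\\
\hline threshold for partitions & 3 & 8 & 15 & 24 & 35 & 48 & 63 & 80\\
\hline
\end{tabular}
\end{table}

The strategy comes from \cite{LPR24}. There one finds a short unioccurrent subword,
which fixes the alignment of two cyclic words, and then adds a block at a place
where the words differ. Here we build a minor in which a prescribed entry can come
from only one entry of the other tableau, and we choose the deletions so that this
entry keeps its row or its column. The main new step is Lemma~\ref{lem:block}, which
allows about a quarter of a nearly rectangular tableau to be deleted in this way.
The use of rectangles in Lemma~\ref{lem:rect} follows the arguments for partitions
in \cite{Mo09,Va08b}, and our treatment of descents is in the spirit of
\cite{Lo83,Va08a}.

Section~2 contains the definitions. In Section~3 we prove the lower bound and
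collect the facts about deletions and descents that we need. Section~4 is devoted to
Theorem~\ref{th:main}: the plan and the notation are in Subsection~4.1, and the five
lemmas making up the proof are in Subsection~4.2.

\section{Definitions and notation}

We write $[i,j]$ for the set of integers $x$ with $i\leqslant x\leqslant j$. A
\textit{cell} is a pair $(r,s)$ of positive integers, where $r$ is the row, counted
from the top, and $s$ is the column, counted from the left. The \textit{rectangle}
$R(r,s)$ is the set $[1,r]\times[1,s]$. A \textit{shape} is a finite set of cells
that contains $R(r,s)$ whenever it contains $(r,s)$.

A \textit{tableau} is a filling of a shape with distinct positive integers that
increase along rows and down columns. It is \textit{standard} of \textit{size} $n$
if its entries are $1,\ldots,n$. The entries of $T$ that are at most $q$ form a
tableau, denoted by $T_{\leqslant q}$. In examples we list the rows from the top,
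separated by slashes.

To \textit{delete} an entry, we empty its cell. Then, as long as the empty cell has
a neighbour to the right or below, we move the smaller of these neighbours into it.
The result is again a tableau. Deletion commutes with transposition.

\begin{definition}
A \emph{reduction} of a tableau $T$ is a tableau obtained from $T$ by a sequence of
deletions. If $T$ is standard of size $n$, a \emph{$k$-minor} of $T$ is obtained
from a reduction with $n-k$ entries by renumbering them $1,\ldots,n-k$ in increasing
order. The set of $k$-minors is denoted by $M_k(T)$.
\end{definition}

Renumbering does not affect later deletions, so this agrees with the definition in
\cite{CL22,E23}, where one renumbers after each step.

\begin{definition}
Let $S$ be a reduction of $T$. An \emph{occurrence} of $S$ in a tableau $T'$ is an
increasing map $f$ from the entries of $S$ to the entries of $T'$ such that
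replacing each entry $x$ by $f(x)$ turns $S$ into a reduction of $T'$.
\end{definition}

If $M_k(T)=M_k(T')$, then every reduction of $T$ by \emph{at least} $k$ deletions
has an occurrence in $T'$, and vice versa. Indeed, the first $k$ deletions give a
common minor, and the remaining ones can be copied.

Entries $x<y$ of a tableau are \textit{consecutive} if no entry has a value between
them. In this case exactly one of the following holds:
\begin{itemize}
\item $y$ is strictly to the right of $x$ and weakly above it;
\item $y$ is strictly below $x$ and weakly to the left of it.
\end{itemize}
The \textit{letter} between $x$ and $y$ is $\U$ in the first case and $\D$ in the
second. Transposition exchanges the two letters. The \textit{signature} of a
standard tableau of size $n$ is the word $w_1\cdots w_{n-1}$, where $w_i$ is the
letter between $i$ and $i+1$. It encodes the descent set.

\begin{example}
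The tableau $126/357/4$ has signature $\U\D\D\U\U\D$. Deleting $2$ gives the
reduction $156/37/4$, and hence the $1$-minor $145/26/3$.
\end{example}

We also consider signatures without reference to a tableau. A \textit{signature of
size $n\geqslant0$} consists of the \textit{points} $1,\ldots,n$ and a letter
$w_i\in\{\U,\D\}$ between $i$ and $i+1$ for each $i\in[1,n-1]$. The signatures of
sizes $0$ and $1$ have no letters, but we regard them as different. A signature is
\textit{constant} if all its letters are equal.

\begin{definition}
Let $u$ and $v$ be signatures and let $X$ be a set of points of $u$. A map $f$ from
$X$ to the points of $v$ is \emph{compatible} if it is increasing and, whenever
$i,i+1\in X$, the letter $u_i$ is among $v_{f(i)},\ldots,v_{f(i+1)-1}$. If there is
no compatible map, $X$ is an \emph{obstruction} from $u$ to $v$. We let
$\delta(u,v)$ be the least size of an obstruction from $u$ to $v$ or from $v$ to
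$u$, and put $\delta(u,v)=\infty$ if there is none.
\end{definition}

Reversing both signatures does not change $\delta(u,v)$.

\section{Preliminary observations and auxiliary statements}

We begin with the lower bound. It transfers the classical example for words to
tableaux of hook shape.

\begin{proposition}\label{pr:lower}
For every $k\geqslant1$ there are two distinct standard tableaux of size $2k+1$ with
the same set of $k$-minors.
\end{proposition}

\begin{proof}
For a word $w$ over $\{\U,\D\}$, let $H(w)$ be the standard tableau in which $i+1$
lies in the first row if $w_i=\U$ and in the first column if $w_i=\D$. Deleting the
entry $i+1$ and renumbering amounts to erasing the letter $w_i$. Deleting the entry
$1$ amounts to erasing $w_1$. So the $k$-minors of $H(w)$ are the tableaux $H(v)$,
where $v$ is a scattered subword of $w$ of length $|w|-k$. Both $(\U\D)^k$ and
$(\D\U)^k$ contain all words of length $k$, and so $H((\U\D)^k)$ and $H((\D\U)^k)$
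have the same $k$-minors.
\end{proof}

The next proposition describes the reductions that we will use.

\begin{proposition}\label{pr:del}
Let $T$ be a tableau.
\begin{enumerate}
\item[(i)] Let $\nu$ be a shape contained in the shape of $T$. Deleting entries that
lie outside $\nu$ does not move any entry that lies in $\nu$.
\item[(ii)] In any sequence of deletions, the entries at most $q$ move exactly as
they do when the deletions of entries at most $q$ are performed, in the same order,
in $T_{\leqslant q}$.
\item[(iii)] Let $r,s\geqslant1$. The entries lying below row $r$ and in the first
$s$ columns can be deleted in such an order that the first $r$ rows do not move and
every remaining entry stays in its row. The same holds with rows and columns
exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The empty cell moves only to the right and down, so it never enters $\nu$.

(ii) As long as the empty cell has a right or lower neighbour that is at most $q$,
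the entry moved is at most $q$. From then on the empty cell travels outside the
shape of $T_{\leqslant q}$.

(iii) The first $r$ rows do not move by (i), and the rows below them form a tableau
$V$. It is enough to show that deleting the first column of $V$ from the bottom to
the top shifts every row of $V$ one step to the left, since this can be repeated $s$
times. Write $V(x,y)$ for the original entry in the cell $(x,y)$. Suppose that the
rows below row $x$ have been shifted, and delete $V(x,1)$. When the empty cell is at
$(x,y)$, its right neighbour is $V(x,y+1)$ and its lower neighbour is $V(x+1,y+1)$.
If the latter exists, then the former exists and is smaller. So the empty cell runs
along row $x$, as required. The last assertion follows by transposition.
\end{proof}

Our only information about occurrences is the following proposition. Its proof
includes the classical fact that jeu de taquin preserves descents.

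\begin{proposition}\label{pr:occ}
Let $T$ and $T'$ be standard tableaux with signatures $w$ and $w'$, and let $f$ be
an occurrence in $T'$ of a reduction $S$ of $T$.
\begin{enumerate}
\item[(i)] If $x$ lies in the cell $(r,s)$ of $S$, then $f(x)$ lies in a cell
$(r',s')$ of $T'$ with $r'\geqslant r$ and $s'\geqslant s$.
\item[(ii)] The map $f$ is compatible from $w$ to $w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because a deletion moves entries only up or to the left. For (ii),
consider the deletion of an entry $m$ from an arbitrary tableau. It moves each entry
by at most one step. We check two statements.

\medskip
\noindent(a) \emph{The letter between consecutive entries $x<y$, both different from
$m$, does not change.} By transposition, it is enough to exclude a change from $\U$
to $\D$. For such a change, $x$ and $y$ must lie in the same row, hence in adjacent
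cells $(r,s)$ and $(r,s+1)$, and $x$ must move up. Then $x$ is smaller than the
entry in the cell $(r-1,s+1)$, which in turn is smaller than $y$. This is
impossible, as $x$ and $y$ are consecutive.

\medskip
\noindent(b) \emph{If $x<m<y$ are consecutive, the new letter between $x$ and $y$ is
one of the two old letters.} By transposition, it is enough to consider the case
when both old letters are $\U$. The moved entries form an increasing sequence of
entries greater than $m$. So $x$ does not move, and $y$ either does not move or
takes the cell of $m$. In both cases $y$ ends strictly to the right of $x$.

\medskip
By induction on the number of deletions, the letter between consecutive entries
$x<y$ of a reduction of $T$ is among $w_x,\ldots,w_{y-1}$, and similarly for $T'$.
Now let $i$ and $i+1$ be entries of $S$. The letter between them is $w_i$. It is
also the letter between $f(i)$ and $f(i+1)$ in a reduction of $T'$, so it is among
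$w'_{f(i)},\ldots,w'_{f(i+1)-1}$.
\end{proof}

The last two propositions concern signatures only. The first one lets us shorten a
pair of signatures at a known cost.

\begin{proposition}\label{pr:cut}
Let $u$ and $v$ be signatures.
\begin{enumerate}
\item[(i)] If $u'$ and $v'$ are obtained by removing the last point from each of
them, then $\delta(u,v)\leqslant1+\delta(u',v')$.
\item[(ii)] Suppose that a letter $Z$ occurs first at index $s$ in $u$ and at index
$t$ in $v$. If $u'$ is obtained by removing the first $s+1$ points of $u$, and $v'$
by removing the first $t+1$ points of $v$, then
$\delta(u,v)\leqslant2+\delta(u',v')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, let $X'$ be an obstruction from $u'$ to $v'$, viewed as a set of points
of $u$. In (i), add to $X'$ the last point of $u$. In (ii), add the points $s$ and
$s+1$, and note that any compatible map satisfies $f(s+1)\geqslant t+1$. In both
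cases a compatible map on the enlarged set would send $X'$ to points of $v'$, which
is impossible.
\end{proof}

We call the operation in (ii) \emph{cutting at $Z$}. The next proposition shows that
a third of a final segment can be omitted while the earlier points are still kept
from moving into that segment.

\begin{proposition}\label{pr:right}
Let $w$ be a signature of size $n$ and let $j\in[1,n]$. There are $q\in[j,n]$ and
$G\subseteq[q+1,n]$ with the following properties:
\begin{enumerate}
\item[(i)] the letters $w_j,\ldots,w_{q-1}$ are all equal;
\item[(ii)] $n\leqslant q+3|G|$;
\item[(iii)] if a set $X\subseteq[1,n]$ contains $[q+1,n]\setminus G$ and meets
$[j,q]$, then every compatible map on $X$ from $w$ to $w$ sends $X\cap[1,q]$ into
$[1,q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair $q=n$, $G=\varnothing$ satisfies (ii) and (iii). Suppose that a pair
$(q,G)$ satisfies (ii) and (iii) but not (i). Let $p<q$ be the largest index with
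$w_p\neq w_{q-1}$, so that $j\leqslant p\leqslant q-2$. Put
$$q'=\max(p-1,j),\qquad G'=G\cup[p+2,q].$$
We have $q-q'\leqslant q-p+1\leqslant3(q-p-1)$, so $(q',G')$ satisfies (ii).

Let $X$ contain $[q'+1,n]\setminus G'$ and meet $[j,q']$, and let $f$ be a compatible
map on $X$. Then $p,p+1\in X$; when $p=j$, this uses that $X$ meets
$[j,q']=\{j\}$. Property (iii) of $(q,G)$ gives $f(p+1)\leqslant q$. The last
occurrence of the letter $w_p$ in $w_1\cdots w_{q-1}$ is at index $p$, and hence
$f(p)\leqslant p$. Since $q'\in\{p-1,p\}$, the map $f$ sends $X\cap[1,q']$ into
$[1,q']$. So $(q',G')$ satisfies (iii). As $q'<q$, after finitely many steps we
reach a pair that also satisfies (i).
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Notation and general structure of the proof}\label{subsec:plan}

Let $T\neq T'$ be standard tableaux of size $n\geqslant k$ with $M_k(T)=M_k(T')$. We
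prove two statements, which together give the theorem:
\begin{itemize}
\item if $T$ and $T'$ have different signatures, then $n\leqslant3k+1$
(Lemmas~\ref{lem:last} and~\ref{lem:sig});
\item if $T$ and $T'$ have the same signature, then $n\leqslant5k-5$
(Lemmas~\ref{lem:rect}, \ref{lem:block} and~\ref{lem:count}).
\end{itemize}

For the second statement we fix the following notation. Let $w$ be the common
signature, and let $j\geqslant 2$ be the least entry that occupies different cells
in $T$ and $T'$. Let $q$ and $G$ be given by Proposition~\ref{pr:right}, and put
$$K=k-|G|.$$
So $K$ is the number of deletions still to be made once $G$ has been deleted. Let
$\mu$ be the shape of $T_{\leqslant j-1}=T'_{\leqslant j-1}$, and let $\lambda$ and
$\lambda'$ be the shapes of $T_{\leqslant q}$ and $T'_{\leqslant q}$.

Transposing both tableaux if necessary, we assume that the letters
$w_j,\ldots,w_{q-1}$ are all $\U$. The cells of $j$ in $T$ and $T'$ are two different
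cells that can be added to $\mu$, so one of them is strictly below and strictly to
the left of the other. Exchanging $T$ and $T'$ if necessary, we assume that the
lower one is the cell of $j$ in $T'$, and we denote it by $(a,b)$.

In $T$, each of the entries $j+1,\ldots,q$ lies strictly to the right of the
previous one and weakly above it. So the cells of $\lambda\setminus\mu$ lie in
distinct columns, above row $a$ and to the right of column $b$. In particular
$(a,b)\in\lambda'\setminus\lambda$. Since $|\lambda|=|\lambda'|$, we can choose a
cell $(c,d)\in\lambda\setminus\lambda'$. In $T$ it contains one of the entries
$j,\ldots,q$. We obtain the following facts:
\begin{enumerate}
\item[(F1)] $c<a$ and $b<d$;
\item[(F2)] in $T$, the entry $j$ lies in one of the rows $c,\ldots,a-1$ and to the
right of column $b$;
\item[(F3)] $\mu$ contains $R(a,b)\setminus\{(a,b)\}$ and $R(c-1,d)$.
\end{enumerate}

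Lemma~\ref{lem:rect} shows that $R(a,b)$ and $R(c,d)$ must fill most of $\lambda'$
and $\lambda$. Lemma~\ref{lem:block} shows that a large block can then be deleted.
Lemma~\ref{lem:count} combines the two estimates.

\subsection{Lemmas constituting the proof}

\begin{lemma}\label{lem:last}
Let $u\neq v$ be signatures and let $m$ be the smaller of their sizes. Suppose that
$m\leqslant1$ or that the last letters of $u$ and $v$ are different. Then
$3\delta(u,v)\leqslant2m+4$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m\leqslant1$, the sizes are different, and any $m+1$
points of the longer signature form an obstruction. This gives the bound.

Let $m\geqslant2$. If one of the signatures is constant, the last two points of the
other form an obstruction, and we are done. Otherwise, let $v$ have size $m$, and
cut at the letter $Z\neq v_1$. This removes at least three points from $v$. Let $u'$
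and $v'$ be the resulting signatures.

\medskip
\noindent{\bf Case 1.} $u'\neq v'$. The pair $u',v'$ satisfies the hypothesis of the
lemma, because its last letters, when both exist, are those of $u$ and $v$. By
Proposition~\ref{pr:cut}(ii) and induction,
$$3\delta(u,v)\leqslant6+2(m-3)+4=2m+4.$$

\noindent{\bf Case 2.} $u'=v'$. The last letters of $u$ and $v$ differ, so the common
size of $u'$ and $v'$ is at most $1$. It is not $0$, since then both $u$ and $v$
would end with $Z$. So $m\geqslant4$, and in both $u$ and $v$ the first $Z$ is the
next to last letter. One of them therefore ends with $ZZ$, while the other contains
$Z$ only once. The last three points of the former are an obstruction, and
$3\delta(u,v)\leqslant9<2m+4$.
\end{proof}

\begin{lemma}\label{lem:sig}
Any two distinct signatures $u$ and $v$ of the same size $n$ satisfy
$3\delta(u,v)\leqslant2n+4$. Consequently, if $T$ and $T'$ have different
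signatures, then $n\leqslant3k+1$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $\alpha$ and $\beta$ be the numbers of letters in the
longest common prefix and the longest common suffix of $u$ and $v$. Then
$\alpha+\beta\leqslant n-2$. Reversing both signatures if necessary, we assume that
$\alpha\geqslant\beta$.

\medskip
\noindent{\bf Case 1.} $\alpha=0$. Then $\beta=0$, and Lemma~\ref{lem:last} applies.

\medskip
\noindent{\bf Case 2.} The common prefix contains both letters. The letter
$Z\neq u_1$ occurs first at the same index $t$ in $u$ and $v$, with
$2\leqslant t\leqslant\alpha$. Cutting at $Z$ removes $t+1\geqslant3$ points from
each signature. If the results are distinct, induction gives
$3\delta(u,v)\leqslant6+2(n-3)+4=2n+4$.

If they are equal, then $u$ and $v$ differ only at index $t+1$. So $\alpha=t$ and
$n=\alpha+\beta+2$. A compatible map on $[t,n]$ satisfies $f(t+1)\geqslant t+1$, and
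hence is the identity on $[t+1,n]$. This is impossible, as $u_{t+1}\neq v_{t+1}$.
Thus $\delta(u,v)\leqslant\beta+3$. Since $\beta+1\leqslant2\alpha$, we get
$3\delta(u,v)\leqslant3\beta+9\leqslant2n+4$.

\medskip
\noindent{\bf Case 3.} The common prefix is $Y^\alpha$ for a letter $Y$, with
$\alpha\geqslant1$. Let $Z$ be the other letter. We may assume that $u_{\alpha+1}=Z$
and $v_{\alpha+1}=Y$. Remove the last $\beta$ points from both signatures. The
results $\bar u$ and $\bar v$ have different last letters, and
$\delta(u,v)\leqslant\beta+\delta(\bar u,\bar v)$ by Proposition~\ref{pr:cut}(i).

If $\bar v$ is constant, then $\delta(\bar u,\bar v)\leqslant2$. Since
$n\geqslant2\beta+2$, we get $3\delta(u,v)\leqslant3\beta+6\leqslant2n+4$.

Otherwise, cut $\bar u$ and $\bar v$ at $Z$. This removes $\alpha+2$ points from
$\bar u$ and at least $\alpha+3$ points from $\bar v$. The results have different
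sizes and satisfy the hypothesis of Lemma~\ref{lem:last}. Hence
$$3\delta(u,v)\leqslant3\beta+6+2(n-\beta-\alpha-3)+4=2n+4+\beta-2\alpha
\leqslant2n+4.$$

\medskip
This proves the first assertion. For the second, let $X$ be an obstruction of size
at most $\frac{2n+4}3$ between the two signatures, say from that of $T$ to that of
$T'$. Delete from $T$ all entries outside $X$. By Proposition~\ref{pr:occ}(ii), the
resulting reduction has no occurrence in $T'$. So fewer than $k$ entries were
deleted, that is, $\frac{n-4}3\leqslant n-|X|\leqslant k-1$. This gives
$n\leqslant3k+1$.
\end{proof}

From now on $T$ and $T'$ have the same signature, and we use the notation of
Subsection~\ref{subsec:plan}. Each reduction constructed below contains all entries
of $[q+1,n]\setminus G$ and at least one entry of $[j,q]$. By
Propositions~\ref{pr:occ}(ii) and~\ref{pr:right}(iii), every occurrence $f$ of such
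a reduction in the other tableau satisfies
\begin{equation}\label{eq:right}
f(x)\leqslant q\quad\text{for every remaining entry } x\leqslant q.
\end{equation}

\begin{lemma}\label{lem:rect}
We have $q-ab\leqslant K-1$ and $q-cd\leqslant K-1$. In particular, $K\geqslant1$.
\end{lemma}

\begin{proof}
Delete from $T$ the entries of $G$ and all entries at most $q$ that lie outside
$R(c,d)$. This takes $|G|+q-cd$ deletions. By Proposition~\ref{pr:del}(i), the entry
$e\in[j,q]$ in the cell $(c,d)$ does not move.

Suppose that $q-cd\geqslant K$. Then at least $k$ entries were deleted, so the
reduction has an occurrence $f$ in $T'$. By \eqref{eq:right}, the entry $f(e)$ lies
in $\lambda'$. By Proposition~\ref{pr:occ}(i), it lies weakly below and weakly to
the right of $(c,d)$. Hence $(c,d)\in\lambda'$, a contradiction.

The same argument, applied to $T'$ and the cell $(a,b)$, gives the other inequality.
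Finally, $q-ab\geqslant0$ because $R(a,b)\subseteq\lambda'$.
\end{proof}

The preceding lemma uses only shapes, and for nearly square shapes it cannot give
more than a quadratic bound. The next lemma uses the order of the entries.

\begin{lemma}\label{lem:block}
Let $1\leqslant r<c$ and $1\leqslant s<b$, and put
$$P=\{(x,y)\in\mu: x>r,\ y\leqslant s\},\qquad
Q=\{(x,y)\in\mu: x\leqslant r,\ y>s\}.$$
Then $|P|\leqslant K-1$ or $|Q|\leqslant K-1$.
\end{lemma}

\begin{proof}
Suppose that $|P|\geqslant K$ and $|Q|\geqslant K$. Let $\tau$ be the largest entry
of $T_{\leqslant j-1}$ that lies in the first $r$ rows or in the first $s$ columns.
It occupies the same cell in $T$ and in $T'$.

\medskip
\noindent{\bf Case 1.} $\tau$ lies in the first $r$ rows.

\medskip
Since $s<b$, the set $P$ consists of all cells of $T'_{\leqslant j}$ below row $r$
and in the first $s$ columns. Delete from $T'$ the entries lying in $P$, in the
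order that Proposition~\ref{pr:del}(iii) gives for $T'_{\leqslant j}$, and then
delete the entries of $G$. Call the result $S$. By
Proposition~\ref{pr:del}(ii) and (iii), the entry $\tau$ does not move, and $j$
stays in row $a$. All entries that lay in $P$ are smaller than $\tau$, so $S$
contains every entry of $[\tau,q]$.

We have made $|P|+|G|\geqslant k$ deletions, so $S$ has an occurrence $f$ in $T$. By
Proposition~\ref{pr:occ}(i), the entry $f(\tau)$ lies in $T$ weakly below and weakly
to the right of $\tau$. Hence $f(\tau)\geqslant\tau$. By \eqref{eq:right} we also
have $f(q)\leqslant q$. As $f$ is increasing, it is the identity on $[\tau,q]$, and
in particular $f(j)=j$. Applying Proposition~\ref{pr:occ}(i) to $j$, we see that $j$
lies in $T$ in row $a$ or lower. This contradicts (F2).

\medskip
\noindent{\bf Case 2.} $\tau$ lies in the first $s$ columns.

\medskip
By (F2) and $r<c$, the set $Q$ consists of all cells of $T_{\leqslant j}$ to the
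right of column $s$ and in the first $r$ rows. Delete from $T$ the entries lying in
$Q$, in the order given by the transposed form of Proposition~\ref{pr:del}(iii), and
then delete the entries of $G$. The entry $\tau$ does not move, the entry $j$ stays
in its column, and every entry of $[\tau,q]$ remains.

The reduction has an occurrence $f$ in $T'$. As in Case~{\bf 1}, we have
$f(\tau)\geqslant\tau$ and $f(q)\leqslant q$, and so $f(j)=j$. By
Proposition~\ref{pr:occ}(i) and (F2), the entry $j$ lies in $T'$ to the right of
column $b$. But its cell in $T'$ is $(a,b)$, a contradiction.
\end{proof}

\begin{example}
The tableaux $T=126/357/4$ and $T'=126/35/47$ have the same signature. Their shapes
contain the same partitions of $5$, so the shapes of the $2$-minors do not separate
them. Here $j=q=7$, $(a,b)=(3,2)$ and $(c,d)=(2,3)$. For $r=s=1$ we get $\tau=6$,
which lies in the first row. Deleting $4$ and then $3$ from $T'$ gives $126/5/7$. An
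occurrence in $T$ would have to fix $6$, and hence $7$. But $7$ lies in the second
row of $T$, so $124/3/5\in M_2(T')\setminus M_2(T)$.
\end{example}

\begin{lemma}\label{lem:count}
We have $q\leqslant5K-5$, and consequently $n\leqslant5k-5$.
\end{lemma}

\begin{proof}
We first exclude $K=1$. In this case Lemma~\ref{lem:rect} gives $\lambda=R(c,d)$ and
$\lambda'=R(a,b)$, so $\mu\subseteq R(c,b)$. By (F1) and (F3), this forces $b=1$ and
$c=1$. Then $\lambda$ is a single row and $\lambda'$ is a single column. As
$q\geqslant2$, the signatures of $T$ and $T'$ differ in their first letter, a
contradiction.

So $K\geqslant2$. Suppose that $q\geqslant5K-4$. By Lemma~\ref{lem:rect},
\begin{equation}\label{eq:area}
ab\geqslant4K-3\qquad\text{and}\qquad cd\geqslant4K-3.
\end{equation}
By (F1) we have $a\geqslant2$ and $d\geqslant2$. We claim that also $c\geqslant2$ and
$b\geqslant2$. If $c=1$, then counting the cells of $\mu$ below the first row and
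using (F3) gives
$$q-cd\geqslant(a-1)b-1\geqslant\frac{ab}2-1\geqslant2K-\frac52>K-1,$$
contrary to Lemma~\ref{lem:rect}. So $c\geqslant2$. If $b=1$, then counting the cells
of $\mu$ to the right of the first column gives
$$q-ab\geqslant(c-1)(d-1)\geqslant\frac{cd}4>K-1,$$
again contrary to Lemma~\ref{lem:rect}. This proves the claim.

Now put $r=\lceil c/2\rceil$ and $s=\lceil b/2\rceil$. Then $1\leqslant r<c$ and
$1\leqslant s<b$. By (F1), we also have $r\leqslant a/2$ and $s\leqslant d/2$. By
(F3) and \eqref{eq:area}, the sets $P$ and $Q$ of Lemma~\ref{lem:block} satisfy
$$|P|\geqslant(a-r)s\geqslant\frac{ab}4>K-1,\qquad
|Q|\geqslant r(d-s)\geqslant\frac{cd}4>K-1.$$
This contradicts Lemma~\ref{lem:block}. Hence $q\leqslant5K-5$, and
Proposition~\ref{pr:right}(ii) gives
$$n\leqslant q+3|G|\leqslant5K-5+3|G|\leqslant5k-5.\qedhere$$
\end{proof}

By Lemmas~\ref{lem:sig} and~\ref{lem:count}, two distinct standard tableaux with the
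same set of $k$-minors have size at most $\max(3k+1,\,5k-5)$. This proves
Theorem~\ref{th:main}.

\section{Conclusions}

Proposition~\ref{pr:lower} and Theorem~\ref{th:main} give
$$2k+2\leqslant N(k)\leqslant\max(3k+2,\,5k-4)$$
for all $k\geqslant1$. So the threshold in Monks' problem is finite for every $k$
and grows linearly. In particular, for large $k$ the $k$-minors determine the shape
of a tableau at sizes far below those at which their shapes alone are guaranteed to
do so.

The exact value of $N(k)$ for $k\geqslant3$ remains open, and we do not know whether
$N(k)/k$ converges. The constant $5$ arises only for tableaux with equal signatures.
A slope below $3$ would also require an improvement of Lemma~\ref{lem:sig}, which
uses nothing about a tableau except its descent set. Another open question is
whether $k+o(k)$ entries suffice when the minors are given with multiplicities.

\end{document}
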